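\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Stochastic Resonance at Finite Noise in the Renormalized
Two Dimensional Landau Ginzburg Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that stochastic resonance occurs in the two dimensional Landau
Ginzburg equation when the bare potential has a single well and
bistability is due to renormalization alone. The noise is kept fixed, the
ultraviolet cutoff is removed and the box is taken large. For all but
countably many strong couplings, the space averaged field becomes a two
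state Markov process and its linear response becomes a single Lorentzian.
The gain over the unrenormalized equation is proportional to the area and
grows at least as the logarithm of the coupling. We finally obtain the
exact first order modulation of the transition rates, which replaces the
self consistent estimate of Benzi and Sutera.
\end{abstract}
\maketitle

Stochastic resonance (hereafter SR) was proposed more than forty years ago
in connection with the recurrence of the ice ages \cite{BSV}. Its usual
theory replaces a noisy bistable system by a Markov process with two
states, whose rates are modulated by a small periodic forcing \cite{MW}.
This reduction is justified when the noise is weak compared with a given
barrier \cite{Fr}. Benzi and Sutera \cite{BS} pointed out a different
situation. In two space dimensions white noise requires a counterterm, and
the counterterm can turn a single well into a double well. By a self
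consistent Gaussian approximation they found that a forcing $A$ shifts the
two barriers by $\pm A_R\phi_e$, where $\pm\phi_e$ are the equilibria and
\be
A_R=A\Big(1+\frac{3H}{2(1-2H)}\Big)
\label{BS}
\ee
for a certain $H\in(0,1/2)$. From this formula, and from a simulation on
$16\times16$ points, they concluded that renormalization amplifies SR.

The rigorous results obtained since then do not reach this regime, because
its double well disappears at weak noise. The Eyring Kramers law of
\cite{BDW}, and the results of \cite{BN} on SR in one dimension and on
slowly driven equations in two, concern weak noise in a fixed box. At fixed
noise and in a large box the spectral gap is known to be exponentially
small \cite{CGW,GPPS}. Such a bound does not say how many slow modes there
are, so it determines neither the response nor the law of the transitions.
The closest result is that of Martinelli \cite{Ma}, who proved that the
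magnetization of the unforced low temperature Ising model tends to a two
state process (see also \cite{GS}). We shall prove the two state limit,
with forcing, for the renormalized field. Here the spins are unbounded and
no estimate may depend on the mesh, and we use a different method.

We consider, on a torus of side $L$ and with $m,g,\nu>0$, the equation of
\cite{BS}:
\be
\partial_t\phi=\nu\Delta\phi-m\phi-g(\phi^3-3E_m\phi)+A(t)
+\epsilon\frac{dW}{dt}.
\label{LG}
\ee
The cutoff is a lattice of mesh $a$, with $L/a$ a power of two, and $E_m$
is the stationary variance for $g=A=0$. We write $\int$ for $a^2\sum_x$.
Scalar products, norms, kernels, convolutions and the gradient $\nabla$
with respect to $\phi$ all refer to this measure. The kernel of
$(-\Delta+k)^{-1}$ is $G_k$.

Let $\kappa=g\epsilon^2/2\nu$. We measure time in units of $1/\kappa$,
length in units of $\sqrt{\nu/\kappa}$ and the field in units of
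$\epsilon/\sqrt{2\nu}$. With $E_1=G_1(0)$, eq.~(\ref{LG}) becomes
\be
\partial_t\phi=\Delta\phi+(r+3E_1)\phi-\phi^3+h(t)+\sqrt2\,\frac{dW}{dt},
\qquad
r=\frac{3}{4\pi}\ln\frac{\kappa}{m}-\frac{m}{\kappa}+o(1).
\label{eq}
\ee
Thus $r$ increases from $-\infty$ to $+\infty$ with $g\epsilon^2$. For
constant $h$ the process is reversible for
\be
\mu_h(d\phi)=e^{-L^2p_L(r,h)}
\exp\Big[-\int\Big(\tfrac14:\!\phi^4\!:-\tfrac{r+1}{2}:\!\phi^2\!:
-h\phi\Big)\Big]\,d\mathcal N(0,G_1)(\phi),
\ee
where $p_L$ is fixed by normalization. Averages are written
$\av{\cdot}_h$, and the index is omitted when $h=0$. The Dirichlet form is
$\cE(f)=\av{\|\nabla f\|^2}$.

The convex function $p_L$ has a finite limit $p$ when $a\to0$ and then
$L\to\infty$ \cite{GRS}. Hence there is $a_0(L)\to0$ such that $p_L\to p$
locally uniformly whenever $L\to\infty$ and $a\le a_0(L)$. All our limits
are taken along an arbitrary sequence of this kind, so the mesh may be as
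small as one wishes. The $o(1)$ in $r$ then plays no role. The spontaneous
magnetization is $M=\partial_hp(r,0^+)$.

Let $\Phi_\Gamma$ be the average of $\phi$ on a region $\Gamma$, $\Phi$ its
average on the torus, and $\sigma=\operatorname{sign}\Phi$. For the
constant forcing $h=\alpha/ML^2$, let $1/\gamma(\alpha)$ be the time at
which the normalized stationary autocorrelation of $\sigma$ equals $1/e$,
and put $\gamma=\gamma(0)$. Let $\chi(\omega)$ be the complex amplitude of
the linear response of $\av{\Phi}$ to a forcing of frequency $\omega$. Our
result is the following.

\medskip
{\em There is $r_0$ such that the statements below hold for each
$r\ge r_0$ at which $p(\cdot,0)$ is differentiable, and so for all but
countably many $r\ge r_0$.

(i) One has $M^2\ge r/5$, $e^{-CL}\le\gamma\le e^{-c_0rL}$ for large $L$,
and
\be
\sup_\omega\Big|\frac{\chi(\omega)}{M^2L^2}
-\frac{\gamma}{\gamma+i\omega}\Big|\to0.
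\label{R1}
\ee

(ii) Let $\alpha(\tau)$ be continuous, for instance
$\alpha_0\cos\Omega\tau$ with any $\alpha_0$ and $\Omega$. Start
(\ref{eq}) from $\mu$, with $h(t)=\alpha(\gamma t)/ML^2$. Then the finite
dimensional distributions of $\tau\mapsto\Phi(\tau/\gamma)/M$ are
asymptotic to those of the Markov process on $\{-1,1\}$ which starts from
the uniform law and jumps to $\pm1$ at rate $w_\pm(\alpha(\tau))/\gamma$,
where
\be
w_\pm(\alpha)=\tfrac12\gamma(\alpha)(1\pm\tanh\alpha).
\label{R2}
\ee

(iii) Uniformly for bounded $\alpha$,
\be
1-o(1)\le\gamma(\alpha)/\gamma\le\cosh^2\alpha+o(1).
\label{R3}
\ee}

Here and below $c_0,C_0$ are positive absolute constants, while $c,C$ may
depend on $r$ and on other fixed parameters, but never on $L$ or $a$. All
of them may change from line to line. The main point of the proof is that
$\sigma$ is the only exponentially slow observable. We reach it in six
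steps, and then add first a constant and next a periodic forcing.

Let us begin by listing the known facts that we use. The measures $\mu_h$
satisfy the FKG inequality and increase stochastically with $h$. By the GHS
inequality $\partial_hp_L$ is concave for $h\ge0$ \cite{SG}. Solutions of
(\ref{eq}) with the same noise increase with the initial condition and with
$h(\cdot)$.

For $h\ge0$ let $S_h(x)=\av{\phi_0\phi_x}_h$ and
$U_h(x)=\av{\phi_0\phi_x^3}_h-3S_h(0)S_h(x)$. Integration by parts gives
\be
(-\Delta+\hat m_h)S_h=\delta+h\av{\phi_0}_h-U_h,
\qquad \hat m_h=3(S_h(0)-E_1)-r .
\label{SD}
\ee
The function $S_h$ is positive and increases with $h$, by the Griffiths
inequalities. The Lebowitz and skeleton inequalities \cite{BFS}, and the
theorem of Camia, Jiang and Newman \cite{CJN}, give
\be
-6\,S^3*S\le U\le0,\qquad U_h\le U .
\label{U}
\ee
The latter theorem says that the fourth Ursell function of a zero field
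ferromagnet decreases in every coupling. We apply it to the couplings with
a ghost spin representing $h$. Summing (\ref{SD}) at $h=0$ shows that
$\hat m_0>0$, that is
\be
2\partial_rp_L(r,0)=S(0)-E_1>r/3 .
\label{Hartree}
\ee
By the inequality of Ding, Song and Sun \cite{DSS}, in the form stated in
\cite{BD}, in an arbitrary site dependent external field one has
\be
0\le\Cov(\phi_x,\phi_{x'})\le S(x-x').
\label{DSS}
\ee

Finally we use reflection positivity \cite{FSS}. Divide the torus into
$n^2$ square blocks of side $b\le1$, with $n$ a power of two and $b$
bounded below. Let $\Phi_i$ be the average on block $i$. For $f_i\ge0$ and
$\int v=0$, the chessboard estimate and Gaussian domination are
\be
\Big\langle\prod_if_i(\Phi_i)\Big\rangle_h\le
\prod_i\Big\langle\prod_jf_i(\Phi_j)\Big\rangle_h^{1/n^2},
\qquad
\av{e^{(v,\phi)}}\le e^{\frac12(v,(-\Delta)^{-1}v)} .
\label{RP}
\ee
The second bound implies $(v,Sv)\le(v,(-\Delta)^{-1}v)$. The first gives,
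for $v$ constant on blocks,
\be
\ln\av{e^{(v,\phi)}}_h\le\int\big[p_L(r,h+v(x))-p_L(r,h)\big].
\label{mgf}
\ee
At $h=0$ the integrand is at most $C(|v|+v^2)$, by GHS. Hence, if $\Gamma$
is a union of blocks with area $|\Gamma|\to\infty$, every exponential
moment of $\Phi_\Gamma$ stays bounded. Taking for $v$ a small multiple of
$1_\Gamma$ we also get, for each $u>0$ and large $L$,
\be
\mu(|\Phi_\Gamma|>M+u)\le e^{-c(u)|\Gamma|}.
\label{upper}
\ee

\medskip
The first step is a contour estimate of the kind introduced by Glimm, Jaffe
and Spencer \cite{GJS}, see also \cite{CGW}. We give a short derivation.
Take $1/2<b\le1$. Let $P$ be the projection on functions constant on
blocks, $Q=1-P$ and $B=Q(-\Delta)^{-1}Q$. The Poincar\'e inequality in a
block gives $B\le b^2/4$. By the min-max principle the ordered eigenvalues
of $B$ are also below those of $(-\Delta)^{-1}$. Since
$\min(1/4,1/z)\le(z+1)^{-1}+2(z+1)^{-2}$, we get
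\be
\Tr B\le(E_1+C_0)L^2,\qquad \Tr B^2\le C_0L^2 .
\label{trace}
\ee
Write $e^{\|Q\phi\|^2/2}$ as the average of $e^{(Qz,\phi)}$ over a standard
Gaussian vector $z$. By (\ref{RP}) its expectation is at most
$\det(1-B)^{-1/2}\le e^{(E_1+C_0)L^2/2}$. The Schwarz inequality and
(\ref{Hartree}) now give
\be
\av{e^{-\|P\phi\|^2/4}}^2\le
\av{e^{-(\|\phi\|^2-E_1L^2)/2}}\,\av{e^{(\|Q\phi\|^2-E_1L^2)/2}}
\le e^{-(r/6-C_0)L^2}.
\ee

Put $\vartheta=\sqrt r/2$ and call a block small if $|\Phi_i|\le\vartheta$.
By the last bound, all blocks are small with probability at most
$e^{-(r/48-C_0)L^2}$. By the chessboard estimate, $k$ given blocks are
small with probability at most $e^{-c_0rk}$ when $r$ is large. Next take
$k$ disjoint ordered pairs $(i,j)$ of adjacent blocks, and write
$\sum(\Phi_i-\Phi_j)=(v,\phi)$. The Poincar\'e inequality in each pair
gives $(v,(-\Delta)^{-1}v)\le2k$. So all the differences exceed
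$2\vartheta$ with probability at most $e^{-rk/4}$.

Call a block bad if it is small, or if it has a neighbor of opposite sign
which is not small. Among $k$ bad blocks, either $k/2$ are small or one can
select $k/26$ disjoint pairs as above. There are at most $C_0^k$ choices.
Thus, for $r\ge r_0$, any $k$ given blocks are all bad with probability at
most $e^{-c_0rk}$. Adjacent good blocks have the same sign.

For a square $V$ of blocks, let $T_V$ be the largest value of $\min\Phi_i$
along a nearest neighbor path crossing $V$ from left to right. Put
\be
X_V=\tfrac12[T_V(\phi)/\vartheta]-\tfrac12[T_V(-\phi)/\vartheta],
\ee
where the brackets denote truncation to $[-1,1]$. We write $X$ when $V$ is
the whole torus, cut open. The function $X_V$ is odd, increasing and
Lipschitz. If good paths cross $V$ in both directions, they meet and have a
common sign, and $X_V$ equals this sign in a neighborhood of $\phi$.

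A rectangle whose sides have $k$ or $2k$ blocks is crossed in this way
unless a self avoiding path of $k$ bad blocks, with diagonal steps allowed,
starts from its boundary. This has probability at most $e^{-c_0rk}$. We
apply this to a dyadic square, to its quarters and to its upper and lower
halves. A left to right crossing of a half crosses two quarters and the
square, so all the signs agree. Summing over dyadic scales we obtain, for
each dyadic square $V$ of $k\times k$ blocks,
\be
\mu(X_V=X=\pm1)\ge1-e^{-c_0rk},\qquad
\|\nabla X\|\le1,\qquad \mu(\nabla X\ne0)\le e^{-c_0rL}.
\label{cross}
\ee

\medskip
The second step is to show that there are just two phases, and that
Lipschitz observables are almost constant in each. Say that $\Psi$ is
$\Gamma$-Lipschitz if
$|\Psi(\phi)-\Psi(\phi')|\le|\Gamma|^{-1}\int_\Gamma|\phi-\phi'|$. Then
$\Phi_\Gamma\pm\Psi$ are increasing, so their covariance is nonnegative.
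This gives Newman's bound \cite{Ne}
\be
\Var_h\Psi\le\Var_h\Phi_\Gamma .
\label{Newman}
\ee
Take for $\Psi$ the average of $\vartheta X_V$ over all single blocks $V$.
By (\ref{upper}) and (\ref{cross}),
$M^2\ge\limsup\av{\Phi^2}\ge r/5$, if $r_0$ is large.

Now let $|\Gamma|\to\infty$. Let $h\downarrow0$ so slowly that
$h|\Gamma|\to\infty$ and $[p_L(r,jh)-p_L(r,0)]/h\to jM$ for $j=1,2$. By
(\ref{mgf}),
$\ln\av{e^{\pm h|\Gamma|(\Phi_\Gamma-M)}}_h\le o(h|\Gamma|)$, and hence
$\av{(\Phi_\Gamma-M)^2}_h\to0$. Put $\bar\Psi=\av{\Psi}_h$. By
(\ref{Newman}) the increasing functions $\Phi_\Gamma\pm(\Psi-\bar\Psi)$
tend to $M$ in $\mu_h$ probability. Since $\mu_h$ dominates $\mu$, every
sequence of $\Gamma$-Lipschitz functions satisfies
\be
\mu\big(|\Psi-\bar\Psi|>M-\Phi_\Gamma+u\big)\to0\qquad(u>0).
\label{conc}
\ee

To use (\ref{conc}) we need a lower bound on $|\Phi_\Gamma|$. As in the
argument of Lebowitz for the Ising model \cite{Le}, it comes from the
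differentiability of $p$. Let $0<h\le1$ and $D=S_h-S\ge0$. Since
$D(0)=2\partial_rp_L(r,h)-2\partial_rp_L(r,0)$, convexity and our
hypothesis give
\be
\lim_{h\downarrow0}\limsup_L D(0)=0 .
\ee
By convexity $\hat m_h$ is bounded, so we can fix $k\ge1$ with
$k\ge\hat m_h+1$. Subtracting the two equations (\ref{SD}) and using
(\ref{U}) we find $(-\Delta+k)D\ge D-3D(0)S$. Therefore
\be
\int G_kD\le D(0)\Big(1+3\int G_kS\Big)\le C\,D(0).
\ee
The last inequality follows from (\ref{mgf}) and (\ref{trace}), because
\[
L^2\int G_kS=\av{(\phi,G_k\phi)}
\le2\av{\|P\phi\|^2}+2(\Tr G_k^2\,\Tr B^2)^{1/2}\le CL^2 .
\]
Now $G_k$ is bounded below on bounded sets, and
$\av{\Phi_V^2}_h\ge(\partial_hp_L)^2\ge M^2-o(1)$. Letting $h\downarrow0$
we get $\liminf\av{\Phi_V^2}\ge M^2$ for squares $V$ of bounded size. The
same then holds for dyadic squares which grow slowly enough. For these
squares $|\Phi_V|\to M$ in mean square, by (\ref{upper}).

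Fix a power of two $k$, and let $\Psi_V$ be the average of $X_{V'}$ over
the dyadic $k\times k$ squares $V'\subset V$. It is odd, bounded by one,
and $V$-Lipschitz up to a factor depending on $k$. By (\ref{conc}) and
symmetry, $\Psi_V-\bar\Psi\,\Phi_V/M\to0$ in the mean. Here
$|\bar\Psi|\le1$, and $\bar\Psi$ does not depend on the position of $V$.
Averaging over $V$ and using (\ref{cross}), we obtain
\be
\limsup\av{|X-\bar\Psi\,\Phi/M|}\le2e^{-c_0rk}.
\ee
Since $k$ is arbitrary and $|X|\to1$, this and (\ref{upper}) force
$|\Phi|\to M$. By FKG $\av{X\Phi}\ge0$, so that $X-\sigma\to0$. Finally,
translation invariance gives
$\av{(\Phi_\Gamma-\Phi)^2}=\av{\Phi_\Gamma^2}-\av{\Phi^2}$. We conclude
that, for every union of blocks with $|\Gamma|\to\infty$,
\be
\Phi_\Gamma-M\sigma\to0,\qquad X-\sigma\to0\qquad\mbox{in mean square}.
\label{two}
\ee

\medskip
The third step is an estimate at large mass, by the method of \cite{BFS}.
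Let $S^\lambda$ be the zero field two point function with $r$ replaced by
$r-\lambda$. We claim that for $\lambda\ge\lambda_0(r)$
\be
\|S^\lambda\|_3\le1,\qquad
\lambda\|e^{|x|}S^\lambda\|_1\le\frac54,\qquad
\|S^\lambda\|_1\le\frac1{\lambda-C\ln\lambda}.
\label{mass}
\ee
Let $\hat m$ be the corresponding mass in (\ref{SD}). By (\ref{U}),
$S^\lambda\ge G_{\hat m}$. So either $\hat m\ge\lambda$ or
$\hat m\ge\lambda-r-3(G_1(0)-G_\lambda(0))$. In both cases
$\hat m\ge\lambda'=\lambda-C\ln\lambda$, and (\ref{U}) gives
\be
S^\lambda\le G_{\lambda'}+6\,G_{\lambda'}*(S^\lambda)^3*S^\lambda .
\label{skel}
\ee
As $\lambda\to\infty$ we have $\lambda\|e^{|x|}G_{\lambda'}\|_1\to1$ and
$\|e^{|x|}G_{\lambda'}\|_3\to0$, uniformly in $a\le1\le L$. By Young's
inequality $N=\|e^{|x|}S^\lambda\|_3$ satisfies $N\le o(1)(1+N^4)$, so the
value $N=1$ is excluded for $\lambda\ge\lambda_0$. On a given lattice $N$
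is continuous in $\lambda$ and vanishes at infinity. Hence $N<1$. The other
two bounds follow by integrating (\ref{skel}) with and without the weight.

\medskip
The fourth step replaces the field by finitely many variables per unit
area, with bounds independent of the mesh. Fix
$\lambda=\lambda_0\ge1$. From now on we use smaller blocks, with
$\frac12(12\lambda)^{-3/4}<b\le(12\lambda)^{-3/4}$, and $n,P,Q$ refer to
them. Let $e_i$ be the normalized indicator of block $i$, and let $z$ be an
independent standard Gaussian vector. We define
\be
y=\sqrt\lambda\,\phi+z,\qquad \xi_i=(e_i,\phi),\qquad \eta_i=(e_i,y),
\ee
and denote by $e^{-\cH}$ the density of $\eta$. We claim that, for every
$f(\phi)$ and with $F(\eta)=\av{f|\eta}$,
\begin{gather}
\av{(f-F)^2}+\av{\|\nabla F\|^2}\le C\,\cE(f),
\label{cg1}\\
\partial_i^2\cH\ge\tfrac12,\qquad
|\partial_i\partial_j\cH|\le Ce^{-c|i-j|}.
\label{cg2}
\end{gather}

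Given $y$, the field has parameter $r-\lambda$ and external field
$\sqrt\lambda\,y$. We first show that
\be
\Var(f|y)\le C\av{\|\nabla f\|^2|y}.
\label{PI}
\ee
This is the argument of Bauerschmidt and Dagallier \cite{BD}, in the
language of stochastic localization \cite{El}. Let $Y_s$ be $s\phi$ plus a
standard Brownian motion, with $Y_\lambda=\sqrt\lambda\,y$. Put
$v(s)=\av{\Var(f|Y_s)|y}$ for $s\ge\lambda$. The martingale $\av{f|Y_s}$
has quadratic variation $\|\Cov(f,\phi|Y_s)\|^2ds$, so (\ref{DSS}) gives
$v'\ge-\|S^s\|_1v$. By (\ref{mass}), $v(\lambda)\le Cs\,v(s)$. For
$s>r+3E_1$ the conditional measure is uniformly log-concave, and
$v(s)\le\av{\|\nabla f\|^2|y}/(s-r-3E_1)$. Letting $s\to\infty$ proves
(\ref{PI}).

Let $K=\lambda\Cov(\phi|y)$. By (\ref{DSS}) its kernel lies between $0$ and
$\lambda S^\lambda$, so $\|K\|\le5/4$. The Hessian of minus the logarithm
of the density of $y$ is $1-K$. This need not be positive, but it is
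positive on the range of $Q$. Indeed, split $v=Qv$ into its positive and
negative parts and drop the cross term. Then
\be
(v,Kv)\le\frac\lambda2\big[(|v|,S^\lambda|v|)+(v,S^\lambda v)\big]
\le\Big(\frac58+\frac{\lambda b^2}8\Big)\|v\|^2\le\frac34\|v\|^2 .
\label{convex}
\ee
So the law of $Qy$ given $\eta$ satisfies a Poincar\'e inequality with
constant $4$. The gradient of $\av{f|y}$ is $\sqrt\lambda\Cov(f,\phi|y)$,
and its squared norm is at most $\frac54\Var(f|y)$. Hence
$\Var(f|\eta)\le6\av{\Var(f|y)|\eta}\le C\av{\|\nabla f\|^2|\eta}$. For
linear $f$ this bounds $\Cov(\xi|\eta)$. Since
$\nabla F=\sqrt\lambda\Cov(f,\xi|\eta)$, (\ref{cg1}) follows.

To prove (\ref{cg2}), put $\bar\xi_i=\sqrt\lambda\av{\xi_i|y}$, whose
gradient is $Ke_i$. Then
\be
\delta_{ij}-\partial_i\partial_j\cH=\lambda\Cov(\xi_i,\xi_j|\eta)
=\av{(e_i,Ke_j)|\eta}+\Cov(\bar\xi_i,\bar\xi_j|\eta).
\label{hess}
\ee
By H\"older's inequality
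$(e_i,Ke_i)\le\lambda b^{4/3}\|S^\lambda\|_3\le1/12$. For $i=j$ the last
term is at most $4\av{\|Ke_i\|^2|\eta}\le5/12$. This gives the first bound.

For the second we use the Helffer Sj\"ostrand formula \cite{HS}:
\be
\Cov(\bar\xi_i,\bar\xi_j|\eta)=\av{(e_i,KQ\mathcal A^{-1}QKe_j)|\eta},
\qquad \mathcal A=-\cL_\eta+Q(1-K)Q\ge\tfrac14 .
\ee
Here $\cL_\eta$ is the Langevin generator of the law of $Qy$ given $\eta$.
Let $d(x)$ be the distance between the centers of block $j$ and of the
block containing $x$. Multiplication by $e^{\theta d}$ commutes with $Q$
and $\cL_\eta$. For $0<\theta\le1$ the kernel of
$e^{\theta d}Ke^{-\theta d}-K$ is bounded by
$\theta e^{|x-x'|+2}\lambda S^\lambda(x-x')$, so its norm is at most
$10\theta$. With $\theta=1/80$, the symmetric part of
$e^{\theta d}\mathcal Ae^{-\theta d}$ is at least $1/8$, and
$\|e^{\theta d}\mathcal A^{-1}e^{-\theta d}\|\le8$. Both terms of
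(\ref{hess}) are therefore bounded by $Ce^{-\theta b|i-j|}$.

\medskip
The fifth step shows that a slow observable can be read off from a few
corridors. Let $\Gamma$ consist of $J$ equally spaced vertical corridors,
each $R$ blocks wide. We claim that for every $\delta>0$ one can fix $J$
and $R$ so that, for all $|f|\le1$,
\be
\big\langle|f-\av{f|\eta_\Gamma}|\big\rangle\le
Cn^2\big(e^{\delta n}\cE(f)^{1/2}+e^{-c\delta n}\big).
\label{read}
\ee
If $\delta$ is a large enough constant, the same holds with
$\Gamma=\emptyset$.

The proof is a canonical path argument \cite{JS,Ma}. Let $\eta$ and $\eta'$
agree on $\Gamma$ and be conditionally independent elsewhere. Order the
blocks outside $\Gamma$ strip by strip, and row by row within a strip. Let
$(\eta^k,\eta'^k)$ be obtained by exchanging the first $k$ coordinates. The
exchange preserves Lebesgue measure, and multiplies the joint density by
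$e^{-\Delta_k}$, where
\[
\Delta_k=\cH(\eta^k)+\cH(\eta'^k)-\cH(\eta)-\cH(\eta').
\]
This is a mixed second difference. With $u=\eta'-\eta$, (\ref{cg2}) gives
\be
|\Delta_k|\le C\sum_{i\le k<j}e^{-c|i-j|}|u_iu_j|\le\sum_iq_iu_i^2,
\qquad 0\le q_i\le C,\qquad
\sum_iq_i\le Cn\Big(\frac1J+Je^{-cR}\Big),
\ee
with nonrandom $q_i$. In the first sum $i\le k<j$ refers to the ordering,
and $|i-j|$ is still the distance between blocks. The term $n/J$ comes from
pairs in the strip being exchanged, where the cut has length of order
$n/J$. The other term comes from pairs separated by a corridor. For
$\Gamma=\emptyset$ we have $\sum q_i\le Cn$.

Integrate the exponential of (\ref{mgf}) over a Gaussian $v$ of small
variance. This gives a $\theta>0$ with
$\ln\av{\exp\theta\sum_{i\in I}\eta_i^2}\le C|I|$ for every set $I$ of
blocks. Since $q/C$ is a mixture of indicator functions, H\"older's
inequality yields $\ln\av{e^{c|\Delta_k|}}\le C\sum q_i$, with constants
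independent of $J$ and $R$. We choose first $J$, a power of two, and then
$R$ large. Then $|\Delta_k|\le\delta n$ for all $k$, except with
probability $n^2e^{-c\delta n}$.

On the event $|\Delta_k|\le\delta n$, the law of $\eta^k$ is at most
$e^{\delta n}$ times that of $\eta$. Let $F_k$ be the conditional
expectation of $F$ given all coordinates but the $k$th. By the first bound
in (\ref{cg2}), $\av{(F-F_k)^2}\le2\av{(\partial_kF)^2}$. Moreover
\[
|F(\eta')-F(\eta)|\le\sum_k\big(|F-F_k|(\eta^k)+|F-F_k|(\eta^{k-1})\big).
\]
Taking expectations, and using Jensen's inequality and (\ref{cg1}), we
obtain (\ref{read}).

\medskip
The sixth step is the statement announced above. For any $\beta>0$ and any
sequence of observables,
\be
|f|\le1,\quad\cE(f)\le e^{-\beta L}\qquad\Longrightarrow\qquad
f-\av{f|\sigma}\to0\quad\mbox{in mean square}.
\label{slow}
\ee
The reason is that noisy data can determine $f$ with exponential accuracy
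only if different values of $f$ correspond to distant configurations on the
corridors, and (\ref{conc}) forbids this within a phase.

Take $\delta$ small in (\ref{read}). Then $\hat f=\av{f|\eta_\Gamma}$
satisfies $\av{|f-\hat f|}\le e^{-2\beta'L}$ for some $\beta'>0$, and
$|\Gamma|$ is of order $L$. Suppose that the conclusion fails, say on
$\{\sigma=1\}$. Along a subsequence there are then $u>0$ and numbers $s_L$
such that
\[
\mathcal O=\{\sigma=1,\ f\le s_L-u\},\qquad
\mathcal O'=\{\sigma=1,\ f\ge s_L+u\}
\]
both have probability at least $u$. Let $q(\xi_\Gamma)$ be the probability,
given $\phi$, that $\hat f\le s_L$. By Markov's inequality we may remove
from each set a part of probability at most $u/2$, so that $q\ge1/2$ on
$\mathcal O$, $q\le e^{-\beta'L}$ on $\mathcal O'$, and
$\sum_{i\in\Gamma}\xi_i^4\le CL$ on both.

Take $\phi\in\mathcal O$, $\phi'\in\mathcal O'$ and
$v=\xi_\Gamma-\xi'_\Gamma$. A shift of the Gaussian noise and the Schwarz
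inequality give
$q(\xi_\Gamma)^2\le q(\xi'_\Gamma)\exp(\lambda\sum v_i^2)$. Hence
$\sum v_i^2\ge cL$. By H\"older's inequality,
\be
\frac1b\int_\Gamma|\phi-\phi'|\ge\sum|v_i|\ge
\frac{(\sum v_i^2)^{3/2}}{(\sum v_i^4)^{1/2}}\ge cL .
\ee
Let $\Psi$ be the distance from $\mathcal O$ in the seminorm
$|\Gamma|^{-1}\int_\Gamma|\cdot|$. It is $\Gamma$-Lipschitz, vanishes on
$\mathcal O$ and is at least $c$ on $\mathcal O'$. But (\ref{conc}) and
(\ref{two}) say that $\Psi-\bar\Psi\to0$ in probability on $\{\sigma=1\}$.
This contradiction proves (\ref{slow}).

\medskip
We now add a constant forcing $h=\alpha/ML^2$, where $\alpha$ is bounded
and may depend on $L$. We write $\mu^\alpha$, $\cE^\alpha$, $\cL^\alpha$
and $P^\alpha_t$ for the measure, Dirichlet form, generator and semigroup.
By (\ref{two}) and the bound on exponential moments,
\be
\frac{d\mu^\alpha}{d\mu}=\frac{e^{\alpha\Phi/M}}{\av{e^{\alpha\Phi/M}}}
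=1+\sigma\tanh\alpha+o(1)\qquad\mbox{in }L^2(\mu).
\label{tilt}
\ee
Let $\psi\in[0,1]$ be a smooth even function of $\Phi$, equal to one for
$|\Phi|\le M+u$ and to zero for $|\Phi|\ge M+2u$. For $|f|\le1$,
(\ref{upper}) gives $\cE(\psi f)\le C\cE^\alpha(f)+Ce^{-cL^2}$. So
(\ref{slow}) holds for $\mu^\alpha$ as well.

Let $\hat\sigma$ be $\sigma$, centered and normalized in $L^2(\mu^\alpha)$.
Write its autocorrelation as $\rho(t)=\int e^{-\zeta t}\pi(d\zeta)$, where
$\pi$ is its spectral measure. By (\ref{cross}) and (\ref{tilt}),
$\cE^\alpha(X)\le e^{-c_0rL}$. Since $X-\sigma\to0$, the mass of $\pi$
above $e^{-c_0rL/2}$ tends to zero. Thus $\gamma(\alpha)\le e^{-c_0rL}$,
with a smaller $c_0$.

For fixed $s>0$ and $t=s/\gamma(\alpha)$, the function
$P^\alpha_t\hat\sigma$ is bounded and has Dirichlet form at most $1/t$. By
(\ref{slow}) it is close to its projection on the functions of $\sigma$,
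which is $\rho(t)\hat\sigma$. The semigroup property then gives
$\rho(t+t')=\rho(t)\rho(t')+o(1)$ for such times. Since
$\rho(1/\gamma(\alpha))=1/e$, we get $\rho(s/\gamma(\alpha))\to e^{-s}$ for
rational $s$, and by monotonicity for all $s$. Equivalently,
$\zeta/\gamma(\alpha)\to1$ in $\pi$ probability. By the spectral theorem,
uniformly in $t\ge0$,
\be
P^\alpha_t\sigma=\tanh\alpha+e^{-\gamma(\alpha)t}(\sigma-\tanh\alpha)+o(1)
\qquad\mbox{in }L^2(\mu^\alpha).
\label{semi}
\ee
This is the evolution of the two state process with rates (\ref{R2}).

The function $P^0_{1/\gamma}\sigma=\sigma/e+o(1)$ has Dirichlet form at
most $\gamma$. Applying (\ref{read}) to it with $\Gamma=\emptyset$ gives
$\gamma\ge e^{-CL}$. The fluctuation dissipation relation for a reversible
diffusion is
\be
\chi(\omega)=L^2\int\frac{\zeta}{\zeta+i\omega}\,\pi_\Phi(d\zeta),
\label{FDT}
\ee
where $\pi_\Phi$ is the spectral measure of $\Phi$ at $\alpha=0$. By
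(\ref{two}), $\pi_\Phi-M^2\pi\to0$ in total variation. For all $\omega$ the
integrand differs from $\gamma/(\gamma+i\omega)$ by at most
$|\zeta-\gamma|/(\zeta+\gamma)$. This proves (\ref{R1}) and completes (i).

Next we compare different values of the forcing. Let
$f_\alpha=P^\alpha_{1/\gamma(\alpha)}\sigma$. The concentration of $\pi$
gives
\be
-\cL^\alpha f_\alpha=\frac{\gamma(\alpha)}{e}
\big(\sigma-\tanh\alpha+o(1)\big),\qquad
\cE^\alpha(f_\alpha)\sim\frac{\gamma(\alpha)}{e^2\cosh^2\alpha}.
\ee
For the bilinear forms, it follows from this and (\ref{semi}) that
$\cE^\alpha(f_\alpha,\psi f_0)\sim\cE^\alpha(f_\alpha)$ and
$\cE(f_0,\psi f_\alpha)\sim\gamma/e^2$. We apply the Schwarz inequality to
both. The terms containing $\nabla\psi$ are $O(e^{-cL^2})$ and so are
negligible compared with $\gamma$. Since $\|\nabla f_0\|$ is even in
$\phi$, we may replace $e^{\pm\alpha\Phi/M}$ by $\cosh(\alpha\Phi/M)$ when
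it multiplies $\|\nabla f_0\|^2$. Up to factors $1+O(u)+o(1)$ we find
\begin{gather*}
\frac{\gamma(\alpha)}{e^2\cosh^2\alpha}\le\cE^\alpha(\psi f_0)
\le\frac{\gamma}{e^2},\\
\frac{\gamma^2}{e^4}\le
\av{1_{|\Phi|\le M+2u}\|\nabla f_0\|^2e^{-\alpha\Phi/M}}\,
\av{\|\nabla(\psi f_\alpha)\|^2e^{\alpha\Phi/M}}
\le\frac{\gamma\cosh\alpha}{e^2}\,\frac{\gamma(\alpha)}{e^2\cosh\alpha}.
\end{gather*}
Letting $u\to0$ proves (iii).

We also need continuity in $\alpha$. If $\alpha\le\alpha'$, then
$P_t^\alpha\sigma\le P_t^{\alpha'}\sigma$. On $\{\sigma=-1\}$, and with
$t=s/\gamma$, (\ref{semi}) gives
\[
\frac{w_+(\alpha)}{\gamma(\alpha)}\big(1-e^{-\gamma(\alpha)t}\big)
\le w_+(\alpha')\,t+o(1).
\]
Letting $L\to\infty$ and then $s\to0$ we get
$\limsup w_+(\alpha)/w_+(\alpha')\le1$. In the same way
$\limsup w_-(\alpha')/w_-(\alpha)\le1$. Since $w_+=e^{2\alpha}w_-$, all
limit points of $w_+(\alpha')/w_+(\alpha)$ lie in
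$[1,e^{2(\alpha'-\alpha)}]$. Hence every sequence has a subsequence along
which $w_\pm/\gamma$ converge, locally uniformly, to positive continuous
functions. It suffices to prove (ii) along such subsequences.

\medskip
We can now let the forcing depend on time. Suppose first that
$\alpha(\tau)$ is a step function. Consider measures which are within
$o(1)$, in total variation, of $v(\sigma)\mu$ for a bounded $v$. By
(\ref{tilt}), reversibility and (\ref{semi}), the evolution over an
interval of constant $\alpha$ preserves this form, and $v$ evolves as in
the two state process. Multiplication by a function of $\sigma$ at an
observation time also preserves it. For these measures $\Phi/M-\sigma\to0$
in probability. Induction on the intervals proves (ii) for step functions.

For continuous $\alpha$, choose step functions
$\alpha^-\le\alpha\le\alpha^+$, uniformly close to $\alpha$ on the time
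interval considered. With the same noise and initial condition, the three
solutions are ordered. So the probability that
$\Phi(\tau_j/\gamma)/M>x_j$ for all $j$ lies between the corresponding
probabilities for $\alpha^-$ and $\alpha^+$. For $x_j\ne\pm1$ these
converge to the values for the two state processes. Since the limiting
rates are continuous, the two values merge as $\alpha^\pm\to\alpha$. This
completes the proof.

\medskip
Let us return to the units of eq.~(\ref{LG}). By (\ref{two}) the
distribution of $\Phi$ has its peaks at $\pm\phi_e$, with
$\phi_e=M\epsilon/\sqrt{2\nu}$. Moreover
\be
\alpha=\frac{2A\phi_eL^2}{\epsilon^2},\qquad
\chi(\omega)=\frac{2\phi_e^2L^2}{\epsilon^2}
\Big(\frac{\gamma}{\gamma+i\omega}+o(1)\Big).
\ee
Without the counterterm the potential is convex, and (\ref{FDT}) with the
Brascamp Lieb inequality gives $|\chi|\le1/m$ for every mesh. For
$|\omega|\le\gamma$, renormalization therefore multiplies the response by
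at least
\be
(1-o(1))\,\frac{mL^2}{5\sqrt2\,\nu}
\Big(\frac3{4\pi}\ln\frac{g\epsilon^2}{2m\nu}
-\frac{2m\nu}{g\epsilon^2}\Big).
\ee
So renormalization does amplify the forcing, and by a factor which is
unbounded in both the area and the coupling.

On the other hand, (\ref{R2}) and (\ref{R3}) give in the limit
\be
\frac{w_+}{w_-}=e^{2\alpha},\qquad
\ln\frac{2w_\pm}{\gamma}=\pm\alpha+O(\alpha^2).
\ee
To first order the barriers per unit area are thus shifted by exactly
$\pm A\phi_e$. In a large box, with $\phi_e$ the true position of the
peaks, (\ref{BS}) must be replaced by $A_R=A$. To this order the rates
agree with the zero dimensional Kramers rates
$\frac\gamma2e^{\pm\alpha}$, and renormalization acts only through $\phi_e$
and $\gamma$.

The response also has a maximum as a function of the noise. Fix $m,g,\nu$
and a noise $\epsilon_2$ covered by our result. Drive the system at
frequency $\omega=e^{-\beta L}$, with $\beta$ so large that
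$\omega/\gamma\to0$ at $\epsilon_2$. Then $|\chi|/L^2\to M^2/\nu>0$. For a
small enough $\epsilon_1$, the parameter $r$ is very negative, and
(\ref{mass}) and (\ref{FDT}) show that $\chi$ stays bounded. For a large
enough admissible $\epsilon_3$, the upper bound on $\gamma$ gives
$\gamma/\omega\to0$. Hence $|\chi|/L^2\to0$ at both $\epsilon_1$ and
$\epsilon_3$. Note that, unlike in the classical mechanism, it is strong
noise which freezes the transitions.

It is natural to ask how this depends on the scale $l$ over which the field
is averaged, since \cite{BS} reported that SR is lost at small $l$. By
translation invariance the mean response is the same at all scales. The
proof of (ii) uses only that $\Phi$ is increasing and satisfies
(\ref{two}). It therefore applies to the average on a dyadic square of side
$l\to\infty$, however slowly $l$ grows. For the finite dimensional
distributions, the dependence on the scale is confined to bounded $l$.

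To conclude, we have derived the two state theory of SR from the
renormalized equation, at finite noise and with no closure approximation.
Three questions remain open. We have not excluded the countable set of
exceptional couplings, nor treated couplings close to the critical one. We
have bounded $\gamma(\alpha)/\gamma$ but not computed it. Finally, our
result concerns large boxes and amplitudes of order $L^{-2}$, so it does
not describe the small lattice simulated in \cite{BS}.

\end{document}
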